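\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,indentfirst}
\usepackage[labelsep=period,font=footnotesize,labelfont=bf]{caption}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathbb{O}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{\bf\Large A Short Proof of the Formulas for $\boldsymbol{2}$-Neighbor\\
Bootstrap Percolation on Odd Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m(G,2)$ be the size of a smallest set of vertices that activates the whole
graph $G$ when every vertex with two active neighbors becomes active.
Mohammadian, Rezaie Zareie, and Tayfeh-Rezaie recently showed that
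$m(\OO_k,2)=\lceil(k^2+3k+2)/4\rceil$ for the odd graph $\OO_k$ and that
$m(\BB_k,2)=\lceil(k^2+2k+3)/2\rceil$ for its bipartite double cover $\BB_k$.
We give a short, self-contained proof of both formulas. The main new ingredient
is an optimal percolating set for $\OO_k$ built from intervals of odd size.
Both lower bounds follow from a single lemma on polynomials in two variables.
\end{abstract}

\section{Introduction}

Bootstrap percolation, which goes back to Chalupa, Leath, and Reich \cite{cha},
models the spread of activity through a graph. In the
\textsl{$r$-neighbor bootstrap percolation process} on a finite simple graph $G$,
some vertices are active at the outset, and each round activates all vertices
that have $r$ or more active neighbors. Active vertices stay active. The initial
set \textsl{percolates} if every vertex is activated in the end, and $m(G,r)$
stands for the least size of such a set. The number $m(G,2)$ is also known as the
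$P_3$-hull number. Sharp lower bounds on $m(G,r)$ often come from linear algebra;
see \cite{ham,mn} for hypercubes, grids, and tori. Only the case $r=2$ concerns
us here.

Fix a positive integer $k$ and put $M=\{1,\ldots,2k+1\}$. Joining two $k$-subsets
of $M$ whenever they are disjoint gives the \textsl{odd graph} $\OO_k$. Joining
each $k$-subset of $M$ to the $(k+1)$-subsets that contain it gives the
\textsl{bipartite odd graph} $\BB_k$. Grippo, Pastine, Torres, Valencia-Pabon,
and Vera \cite{hull} found the $P_3$-hull number of the Kneser graph $K(n,k)$ for
$n>2k+1$. For the remaining graph $K(2k+1,k)=\OO_k$, they gave bounds and
conjectured quadratic growth in $k$. Mohammadian, Rezaie Zareie, and
Tayfeh-Rezaie settled the conjecture with the following exact result.

\begin{theorem}[{\cite[Theorem 1.1]{mrt}}]\label{main}
If $k\geqslant1$, then
\[
m(\BB_k,2)=\left\lceil\frac{k^2+2k+3}{2}\right\rceil
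\quad\text{and}\quad
m(\OO_k,2)=\left\lceil\frac{k^2+3k+2}{4}\right\rceil.
\]
\end{theorem}

The proof in \cite{mrt} is the only earlier one that we know of. Its longest part
is the upper bound for $\OO_k$, in which a union of five families, depending on
$k$ modulo $4$, is shown to percolate by means of eight auxiliary lemmas. We use
a different set, which has one description for all $k$ and is verified in four
short steps. The lower bounds are obtained in \cite{mrt} by passing to an edge
process and proving the linear independence of two different families of
functions. We read both of them off one spanning lemma. Our percolating set for
$\BB_k$ is only a condensed variant of the one in \cite{mrt}. Other borrowed
ideas are credited where they occur, but no result from the literature is
assumed.

Section \ref{pre} reduces both problems to the graph $\BB_k$ and proves the two
lemmas that we need. The first formula of Theorem \ref{main} is derived in
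Section \ref{BOG} and the second in Section \ref{OG}.

\section{Preliminaries}\label{pre}

We write $[i,j]=\{i,i+1,\ldots,j\}$, which is empty if $j<i$, and split $M$ into
$X=[1,k]$ and $Y=[k+1,2k+1]$. The sets $S\cup\{a\}$, $S\setminus\{a\}$, and
$M\setminus S$ are abbreviated to $S+a$, $S-a$, and $\overline{S}$. For a family
$\cA$ of subsets of $M$, let $\overline{\cA}=\{\overline{S}\mid S\in\cA\}$.

Complementation is an automorphism of $\BB_k$. For a vertex $S$ of $\BB_k$, let
$\pi(S)$ be whichever of $S$ and $\overline{S}$ has size $k$. Since
$S\subseteq T$ is equivalent to $S\cap\overline{T}=\varnothing$, the map $\pi$
takes the neighbors of $S$ in $\BB_k$ bijectively to the neighbors of $\pi(S)$ in
$\OO_k$. So the process on $\BB_k$ started from
$\cA\cup\overline{\cA}=\pi^{-1}(\pi(\cA))$ is, round by round, the preimage of
the process on $\OO_k$ started from $\pi(\cA)$. Hence
\begin{equation}\label{lift}
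m(\OO_k,2)=\min\Big\{|\cA|\ \Big|\ \cA\subseteq V(\BB_k)\text{ and }
\cA\cup\overline{\cA}\text{ percolates in }\BB_k\Big\}.
\end{equation}
From now on, every process takes place on $\BB_k$.

For the lower bounds, we attach a plane to each vertex so that activation never
enlarges the span of the active planes. This is an instance of the
linear-algebraic method of \cite{linear,mn}, with the edge labels used as
interpolation points as in \cite{ham}. The idea of pairing the polynomials $f_S$
and $f_{\overline{S}}$ below and expanding in Lagrange bases comes from the proof
of \cite[Theorem 4.2]{mrt}. There the pairing is alternating. Keeping the plain
product shortens the argument and makes it apply to both graphs.

\begin{definition}
For $S\subseteq M$, let $f_S(t)=\prod_{a\in S}(t-a)$ and
$g_S=f_S(s)f_{\overline{S}}(t)\in\mathbb{R}[s,t]$. The \textsl{plane} of a vertex
$S$ of $\BB_k$ is the two-dimensional real vector space
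\[
W_S=
\begin{cases}
\operatorname{span}\{g_S,\,sg_S\} & \text{if } |S|=k,\\
\operatorname{span}\{g_S,\,tg_S\} & \text{if } |S|=k+1.
\end{cases}
\]
Put $W(\cA)=\sum_{S\in\cA}W_S$, so that $\dim W(\cA)\leqslant2|\cA|$. Finally,
let $\cP\subseteq\mathbb{R}[s,t]$ be the space of polynomials of degree at most
$k$ in each variable.
\end{definition}

\begin{lemma}\label{span}
If $\cA$ percolates in $\BB_k$, then $W(\cA)$ contains the plane of every vertex
and also contains $(s-t)\cP$.
\end{lemma}

\begin{proof}
Consider an edge joining a $k$-set $S$ to $T=S+c$. We have
\begin{equation}\label{edge}
g_S=(t-c)f_S(s)f_{\overline{T}}(t)
\quad\text{and}\quad
g_T=(s-c)f_S(s)f_{\overline{T}}(t).
\end{equation}
Attach to this edge the vector $(s-c)g_S=(t-c)g_T$, which lies in $W_S\cap W_T$.
Two distinct edges at a vertex have distinct labels $c$, so their vectors span
the plane of that vertex. Thus the plane of a vertex lies in the sum of the
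planes of any two of its neighbors, and the first assertion follows by induction
on the rounds.

In particular, $W(\cA)$ contains $g_T-g_S$ for every edge. By \eqref{edge}, this
says that
\[
(s-t)f_S(s)f_{\overline{S}-c}(t)\in W(\cA)
\quad\text{whenever } |S|=k \text{ and } c\in\overline{S}.
\]
If $Z\subseteq M$ has size $k+1$, then the polynomials $f_{Z-c}$ with $c\in Z$
form a basis of the polynomials of degree at most $k$, because $f_{Z-c}$ is the
only one of them that is nonzero at $c$. Taking $Z=\overline{S}$, we obtain
$(s-t)f_S(s)t^j\in W(\cA)$ for all $k$-sets $S$ and $0\leqslant j\leqslant k$.
Letting $S$ run over the $k$-subsets of $Z=Y$, we then obtain
$(s-t)s^it^j\in W(\cA)$ for $0\leqslant i,j\leqslant k$.
\end{proof}

For the upper bounds, it is convenient to call a vertex \textsl{active} if it is
active at the end of the process. We group the vertices by their intersection
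with $Y$, and call a set $I\subseteq Y$ \textsl{full} if every vertex $S$ with
$S\cap Y=I$ is active. The next lemma is a local form of the spreading argument
in \cite[Lemmas 3.2 and 4.5]{mrt}.

\begin{lemma}\label{full}
The following hold for any initial set in $\BB_k$.
\begin{itemize}[noitemsep,topsep=2pt]
\item[{\rm (i)}] If $y,y'$ are distinct elements of $I\subseteq Y$ and both
$I-y$ and $I-y'$ are full, then $I$ is full.
\item[{\rm (ii)}] If $\{y\}$ is full for every $y\in Y$, then the initial set
percolates.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $S$ be a vertex with $S\cap Y=I$. If $|S|=k+1$, then $S$ is activated by
$S-y$ and $S-y'$. If $|S|=k$, then $|X\setminus S|=|I|\geqslant2$, and the
neighbors $S+x$ with $x\in X\setminus S$ are active by the previous case. So $S$
is active.

(ii) By (i) and induction on size, all nonempty subsets of $Y$ are full. This
accounts for every vertex except $X$, which then has $k+1\geqslant2$ active
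neighbors.
\end{proof}

\section{Bipartite odd graphs}\label{BOG}

The two theorems of this section give the first formula of Theorem \ref{main}.
The lower bound is a dimension count.

\begin{theorem}\label{Blower}
If $k\geqslant1$, then $2m(\BB_k,2)\geqslant k^2+2k+3$.
\end{theorem}

\begin{proof}
Let $\cA$ percolate. By Lemma \ref{span}, $W(\cA)$ contains both $(s-t)\cP$ and
$W_X$. These spaces meet only in $0$, since the substitution $s=t$ annihilates
the first and sends $(\alpha+\beta s)g_X$ to $(\alpha+\beta t)f_M(t)$. Hence
$2|\cA|\geqslant(k+1)^2+2$.
\end{proof}

For the upper bound, we use the pairing device from the proof of
\cite[Theorem 3.3]{mrt}.

\begin{theorem}\label{Bupper}
If $k\geqslant1$, then $m(\BB_k,2)\leqslant\lceil(k^2+2k+3)/2\rceil$.
\end{theorem}

\begin{proof}
Split $Y$ into pairs, with one element $z$ left over if $k$ is even. In that
case, also split $X$ into pairs and fix $w\in Y-z$. Start from the vertices
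\begin{itemize}[noitemsep,topsep=2pt]
\item[(a)] $X$, and $(X\setminus\{1\})+y$ for each $y\in Y$;
\item[(b)] $X-x+y+y'$ for each $x\in X\setminus\{1\}$ and each pair $\{y,y'\}$
of $Y$;
\item[(c)] $X-x-x'+w+z$ for each pair $\{x,x'\}$ of $X$, if $k$ is even.
\end{itemize}
Together, (b) and (c) contribute $(k-1)(k+1)/2$ vertices for odd $k$ and
$(k-1)k/2+k/2$ for even $k$. So the total is
$k+2+\lfloor k^2/2\rfloor=\lceil(k^2+2k+3)/2\rceil$.

By Lemma \ref{full}(ii), we need only activate $X+y$ and $X-x+y$ for all
$x\in X$ and $y\in Y$. Each $X+y$ has two neighbors in (a). If $y$ belongs to a
pair, then $X-x+y$ either is in (a) or is activated by $X+y$ and a vertex in (b).
Finally, let $k$ be even and $x\in X$. Then $X-x+w$ and a vertex in (c) activate
$X-x+w+z$, which together with $X+z$ activates $X-x+z$.
\end{proof}

\section{Odd graphs}\label{OG}

We turn to the second formula of Theorem \ref{main}, working in $\BB_k$ by means
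of \eqref{lift}. The lower bound follows from Lemma \ref{span} by
antisymmetrizing.

\begin{theorem}\label{Olower}
If $k\geqslant1$, then $2m(\OO_k,2)\geqslant\binom{k+2}{2}$.
\end{theorem}

\begin{proof}
Let $\cA\cup\overline{\cA}$ percolate in $\BB_k$, and define the linear map
$\delta$ by $\delta F=F(s,t)-F(t,s)$. Exchanging $s$ and $t$ carries $W_S$ onto
$W_{\overline{S}}$, so $\delta W_S=\delta W_{\overline{S}}$. Lemma \ref{span}
therefore gives
\[
\delta W(\cA)=\delta W(\cA\cup\overline{\cA})\supseteq\delta\big((s-t)\cP\big).
\]
For $0\leqslant i<j\leqslant k+1$, the polynomial $F=s^jt^i-s^it^j$ lies in
$(s-t)\cP$ and satisfies $\delta F=2F$. These $\binom{k+2}{2}$ polynomials are
linearly independent, whence
$2|\cA|\geqslant\dim\delta W(\cA)\geqslant\binom{k+2}{2}$.
\end{proof}

It remains to construct a percolating set. As in \cite{mrt}, we use vertices
obtained by padding a subset of one part of $M$ with consecutive elements of the
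other part. In our construction, the padding is always an initial segment of $Y$
and the subset of $X$ is always an interval. All the rounding is absorbed by the
familiar choice of alternate vertices along a path; see, for example, \cite{dr}.

\begin{theorem}\label{Oupper}
If $k\geqslant1$, then $m(\OO_k,2)\leqslant\lceil(k^2+3k+2)/4\rceil$.
\end{theorem}

\begin{proof}
For $R\subseteq X$, pad $R$ to sizes $k$ and $k+1$ by setting
\[
R^-=R\cup\big[k+1,\,2k-|R|\big]
\quad\text{and}\quad
R^+=R\cup\big[k+1,\,2k+1-|R|\big].
\]
Then $R^+$ is adjacent to $R^-$ and to $(R-x)^-$ for every $x\in R$. In
particular,
\begin{equation}\label{path}
Y=\varnothing^+,\ \varnothing^-,\ [1,1]^+,\ [1,1]^-,\ \ldots,\
[1,k]^+,\ [1,k]^-=X
\end{equation}
is a path on $2k+2$ vertices whose ends are complementary. Put
$p=\lfloor k/2\rfloor$ and \textsl{mark} the $p$ vertices
$[1,2]^+,[1,4]^+,\ldots,[1,2p]^+$. List the unmarked vertices of the path in
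order as $v_0=Y,v_1,\ldots,v_n=X$, where $n=2k+1-p$. Let $\cA=\cA_1\cup\cA_2$,
where
\[
\cA_1=\big\{[i,j]^-\ \big|\ 2\leqslant i\leqslant j\leqslant k,\
j-i\text{ even}\big\}
\quad\text{and}\quad
\cA_2=\big\{v_i\ \big|\ 0\leqslant i<n,\ i\text{ even}\big\};
\]
see Figure \ref{fig}. Counting the intervals by size gives
$|\cA_1|=\sum_{\ell=1}^{p}(k-2\ell+1)=p(k-p)$. The numbers $2p$ and $2k-2p-1$ are
$k$ and $k-1$ in some order, so $2p(k-p)-p=\binom{k}{2}$. Hence
\[
|\cA|=p(k-p)+\left\lceil\frac{2k+1-p}{2}\right\rceil
=\left\lceil\frac{\binom{k}{2}+2k+1}{2}\right\rceil
=\left\lceil\frac{k^2+3k+2}{4}\right\rceil.
\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.6cm,y=1.05cm,
  v/.style={draw,rounded corners=2pt,inner sep=3pt,font=\footnotesize},
  s/.style={v,fill=black!25},
  m/.style={v,double}]
\node[s] (Y)  at (-1,0) {56789};
\node[v] (a0) at (0,0) {5678};
\node[s] (a1) at (1,0) {15678};
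\node[v] (a2) at (2,0) {1567};
\node[m] (a3) at (3,0) {12567};
\node[s] (a4) at (4,0) {1256};
\node[v] (a5) at (5,0) {12356};
\node[s] (a6) at (6,0) {1235};
\node[m] (a7) at (7,0) {12345};
\node[v] (a8) at (8,0) {1234};
\node[v] (b2) at (2,-1) {25678};
\node[s] (b3) at (3,-1) {2567};
\node[v] (b4) at (4,-1) {23567};
\node[v] (b5) at (5,-1) {2356};
\node[v] (b6) at (6,-1) {23456};
\node[s] (b7) at (7,-1) {2345};
\node[v] (c3) at (3,-2) {35678};
\node[s] (c4) at (4,-2) {3567};
\node[v] (c5) at (5,-2) {34567};
\node[v] (c6) at (6,-2) {3456};
\node[v] (d4) at (4,-3) {45678};
\node[s] (d5) at (5,-3) {4567};
\draw[thick] (Y)--(a0)--(a1)--(a2)--(a3)--(a4)--(a5)--(a6)--(a7)--(a8);
\draw (b2)--(b3)--(b4)--(b5)--(b6)--(b7) (c3)--(c4)--(c5)--(c6) (d4)--(d5);
\draw (a3)--(b3) (a5)--(b5) (a7)--(b7) (b4)--(c4) (b6)--(c6) (c5)--(d5);
\draw (a0) to[out=-50,in=180] (b2);
\draw (a0) to[out=-70,in=180] (c3);
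\draw (a0) to[out=-90,in=180] (d4);
\end{tikzpicture}
\caption{The vertices $R^-$ and $R^+$ for the intervals $R\subseteq X$ when
$k=4$. The top row is the path \eqref{path}. Marked vertices have a double
border, and the eight members of $\cA$ are shaded.}\label{fig}
\end{figure}

By \eqref{lift}, it is enough to show that $\cA\cup\overline{\cA}$ percolates in
$\BB_k$. Run the process from this set, and call $R\subseteq X$ \textsl{good} if
both $R^-$ and $R^+$ are active.

\medskip
\noindent\textbf{Step 1.} \textsl{The path \eqref{path} is active; that is,
$[1,j]$ is good for $0\leqslant j\leqslant k$.}

A marked vertex $[1,j]^+$ has the neighbor $[2,j]^-\in\cA_1$ off the path, so one
active neighbor on the path suffices to activate it. The vertices of $\cA_2$ and
$v_n=\overline{v_0}$ are initially active. Thus, for odd $i<n$, activity passes
from both $v_{i-1}$ and $v_{i+1}$ through any intervening marked vertices, and
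$v_i$ acquires two active neighbors. So all unmarked vertices of the path are
active, and hence so are the marked ones.

\medskip
\noindent\textbf{Step 2.} \textsl{Every interval $R=[i,j]\subseteq X$ is good.}

By Step 1, we may assume that $2\leqslant i\leqslant j$, and by induction on
$i+j$, that $[i,j-1]$ and $[i-1,j]$ are good. Then $R^+$ has the active neighbor
$[i,j-1]^-$, and $R^-$ has the active neighbor $[i-1,j]^+$. Since $R^+$ and $R^-$
are adjacent, it suffices to activate one of them. If $j-i$ is even, then
$R^-\in\cA_1$. If $j-i$ is odd, then $R^+$ has the second active neighbor
$[i+1,j]^-\in\cA_1$.

\medskip
\noindent\textbf{Step 3.} \textsl{Every set $R\subseteq X$ is good.}

Otherwise, choose a counterexample $R$ with $\max R-\min R$ as small as possible
and, subject to this, with $|R|$ as large as possible. Put $a=\min R$ and
$b=\max R$. By Step 2, there is an element $c\notin R$ with $a<c<b$. The sets
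$R-a$, $R-b$, and $R+c$ are good by the choice of $R$. Now $(R-a)^-$ and
$(R-b)^-$ activate $R^+$, and then $R^+$ and $(R+c)^+$ activate $R^-$, a
contradiction.

\medskip
\noindent\textbf{Step 4.} \textsl{The set $Y\setminus[a,b]$ is full for every
nonempty interval $[a,b]\subseteq Y$.}

A vertex that meets $Y$ in a possibly empty initial segment has the form $R^-$ or
$R^+$. So all initial segments of $Y$ are full by Step 3. Moreover, the family of
active vertices is closed under complementation, so $I$ is full if and only if
$Y\setminus I$ is. This settles the cases $b=2k+1$ and $a=k+1$. In all other
cases, $Y\setminus[a-1,b]$ and $Y\setminus[a,b+1]$ are full by downward induction
on $b-a$, and Lemma \ref{full}(i) shows that $Y\setminus[a,b]$ is full.

\medskip
Taking $a=b$ in Step 4 and complementing once more, we see that every singleton
of $Y$ is full. By Lemma \ref{full}(ii), the set $\cA\cup\overline{\cA}$
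percolates.
\end{proof}

Since $m(\BB_k,2)$ and $m(\OO_k,2)$ are integers, Theorems \ref{Blower},
\ref{Bupper}, \ref{Olower}, and \ref{Oupper} together prove Theorem \ref{main}.

\begin{thebibliography}{9}

\bibitem{linear}
J. Balogh, B. Bollob\'as, R. Morris, and O. Riordan,
Linear algebra and bootstrap percolation,
\textsl{J. Combin. Theory Ser. A} 119 (2012), 1328--1335.

\bibitem{cha}
J. Chalupa, P.\,L. Leath, and G.\,R. Reich,
Bootstrap percolation on a Bethe lattice,
\textsl{J. Phys. C} 12 (1979), L31--L35.

\bibitem{dr}
P.\,A. Dreyer, Jr. and F.\,S. Roberts,
Irreversible $k$-threshold processes: Graph-theoretical threshold models of the
spread of disease and of opinion,
\textsl{Discrete Appl. Math.} 157 (2009), 1615--1627.

\bibitem{hull}
L.\,N. Grippo, A. Pastine, P. Torres, M. Valencia-Pabon, and J.\,C. Vera,
On the $P_3$-hull number of Kneser graphs,
\textsl{Electron. J. Combin.} 28(3) (2021), Paper P3.32.

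\bibitem{ham}
L. Hambardzumyan, H. Hatami, and Y. Qian,
Lower bounds for graph bootstrap percolation via properties of polynomials,
\textsl{J. Combin. Theory Ser. A} 174 (2020), 105253.

\bibitem{mrt}
A. Mohammadian, S. Rezaie Zareie, and B. Tayfeh-Rezaie,
$2$-Neighbor bootstrap percolation on odd graphs,
arXiv:2606.03687 (2026).

\bibitem{mn}
N. Morrison and J.\,A. Noel,
Extremal bounds for bootstrap percolation in the hypercube,
\textsl{J. Combin. Theory Ser. A} 156 (2018), 61--84.

\end{thebibliography}

\end{document}
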